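\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hoc}{\operatorname{hoc}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\bin}{\beta^{\mathrm{in}}}
\newcommand{\bex}{\beta^{\mathrm{ex}}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Bijections between subsets and orientations]{Bijections between subsets and orientations of an oriented matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

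\begin{abstract}
Ding extended the Backman--Baker--Yuen bijection of a regular matroid to a bijection between all orientations and all subsets of the ground set. It matches $\sigma$-compatible orientations with independent sets and $\sigma^*$-compatible orientations with spanning sets, and it tiles the cube by half-open cells. The construction rests on circuit-cocircuit reversals and breaks down for non-regular matroids.

We prove the theorem, with its specializations and its tiling, for \emph{all oriented matroids}. Our bijections extend the extension-lifting bijections of Backman, Santos, and Yuen, and they include Ding's maps for regular matroids. We also allow non-generic signatures and dissecting atlases. A total order on the ground set gives a closed formula. For generic signatures our hypothesis is necessary. As an application, we extend an equidistribution theorem of Bernardi and Fang from graphs to oriented matroids, with a bijective proof.
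\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{The main combinatorial results}
Let $M$ be an oriented matroid on a finite set $E$. An \emph{orientation} of $M$ is an element of $\{\pm1\}^E$. We look for a bijection between orientations and subsets of $E$ that accounts for all four rows of Table~\ref{table1} at once. Here $T_M$ is the Tutte polynomial.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
subsets & orientations & number\\
\hline
all subsets & all orientations & $T_M(2,2)$\\
independent sets & $\sigma$-compatible orientations & $T_M(2,1)$\\
spanning sets & $\sigma^*$-compatible orientations & $T_M(1,2)$\\
bases & $(\sigma,\sigma^*)$-compatible orientations & $T_M(1,1)$\\
\hline
\end{tabular}
\medskip
\caption{The classes to be matched, for generic $\sigma$ and $\sigma^*$.}
\label{table1}
\end{table}

Circuits and cocircuits are always signed, and we regard them as \emph{sign vectors}, that is, elements of $\{0,\pm1\}^E$. An orientation \emph{contains} a sign vector if it agrees with that sign vector on its support. The \emph{composition} $X\circ Y$ equals $X$ on $\supp X$ and $Y$ elsewhere. For a basis $B$, we write $C(B,e)$ for the fundamental circuit of $e\notin B$ and $C^*(B,e)$ for the fundamental cocircuit of $e\in B$. Both are signed so that the entry at $e$ is $+1$.

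In a single-element extension $M\cup f$ of the same rank, each cocircuit $D$ of $M$ extends to a unique cocircuit $(D,\sigma^*(D))$. We call the function $\sigma^*$, with values in $\{0,\pm1\}$, an \emph{extension signature}. A \emph{lifting signature} $\sigma$ is an extension signature of the dual $M^*$, so it is a function on the circuits of $M$. A signature is \emph{generic} if it never vanishes. An orientation is \emph{$\sigma$-compatible} if it contains no circuit $C$ with $\sigma(C)=-1$. It is \emph{$\sigma^*$-compatible} if it contains no cocircuit $D$ with $\sigma^*(D)=-1$, and \emph{$(\sigma,\sigma^*)$-compatible} if both conditions hold.

A generic pair $(\sigma,\sigma^*)$ assigns to each basis $B$ the orientation
\begin{equation}\label{beta}
\beta_B(e)=\begin{cases}\sigma(C(B,e)),& e\notin B,\\ \sigma^*(C^*(B,e)),& e\in B.\end{cases}
\end{equation}
Backman, Baker, and Yuen \cite{BBY} proved the following result for realizable $M$ and \emph{acyclic} signatures, which are those coming from realizable liftings and extensions. The general case is due to Backman, Santos, and Yuen.

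\begin{proposition}[\cite{BSY}]\label{bsy}
For generic $\sigma$ and $\sigma^*$, the map $B\mapsto\beta_B$ is a bijection from the bases of $M$ to its $(\sigma,\sigma^*)$-compatible orientations.
\end{proposition}

For a \emph{regular} matroid and acyclic signatures, Ding \cite[Theorem 1.2 and Section 5]{D1} extended this map to the whole table. Each orientation arises from a unique $\beta_B$ by reversing disjoint circuits $C_i$ and cocircuits $C^*_j$, and he sends it to
\begin{equation}\label{ding}
\Big(B\cup\bigcup_i\supp C_i\Big)\setminus\bigcup_j\supp C_j^*.
\end{equation}
In \cite{D2}, still for regular matroids, he allowed more general maps $\beta$, given by two \emph{dissecting atlases} of which at least one is \emph{triangulating}. Neither \cite{BSY} nor \cite{D2} contains the other: the former treats only bases, and it does not cover dissecting atlases.

As explained in \cite[Section 5]{D1}, the recipe \eqref{ding} cannot work in general. The oriented matroid $U_{2,4}$ has six bases and only two circuit-cocircuit reversal classes, and these two numbers differ for every non-regular oriented matroid \cite{GY}. We will replace reversals by another construction, which works for every oriented matroid and reduces to \eqref{ding} in the regular case.

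The construction uses integer vectors as coarse coordinates. Think of an even integer $m$ as the real number $m$, and of an odd integer $m$ as an unknown number in the interval $(m-1,m+1)$.

\begin{definition}\label{diff}
Let $u,v\in\Z^E$. A sign vector $Z$ is a \emph{difference} of $(u,v)$ if $Z_e=\sgn(u_e-v_e)$ for every $e$, except possibly where $u_e$ and $v_e$ are equal and odd. It is a \emph{partial difference} if $Z_e\in\{0,\sgn(u_e-v_e)\}$ for every $e$, with the same exception.
\end{definition}

Let $\beta:B\mapsto\beta_B$ be any map from bases to orientations. Write $\beta_B=\bin_B+\bex_B$, where $\bin_B$ has support $B$ and $\bex_B$ has support $E\setminus B$. The next definition restates the hypothesis of \cite{D2} for oriented matroids; see Remark~\ref{atlas}.

\begin{definition}\label{admissible}
The map $\beta$ is \emph{externally triangulating} if, for any bases $B\ne B'$, some covector of $M$ is a difference of $(\bex_B,\bex_{B'})$. It is \emph{externally dissecting} if, for any bases $B\neq B'$, some nonzero covector is a partial difference of this pair. The \emph{internal} notions use $\bin$ and vectors of $M$ instead. We call $\beta$ \emph{admissible} if it is triangulating on one side and dissecting on the other.

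We say that $\beta$ \emph{refines} a lifting signature $\sigma$ if $\sigma(C(B,e))\in\{0,\beta_B(e)\}$ for all $B$ and all $e\notin B$. Refining an extension signature is defined dually.
\end{definition}

Triangulating implies dissecting. The map \eqref{beta} is admissible, and every pair $(\sigma,\sigma^*)$, generic or not, is refined by an admissible map (Lemma~\ref{signatures}).

We also need a substitute for the unit capacities that are implicit in \eqref{ding}.

\begin{definition}\label{gauge}
A \emph{flow gauge} assigns to each basis $B$ and each $\lambda\in\{0,\pm2\}^{E\setminus B}$ an element $x(B,\lambda)\in\Z^E$, called a \emph{flow at $B$}, so that:
\begin{itemize}
\item[(G1)] $x(B,\lambda)$ agrees with $\lambda$ on $E\setminus B$;
\item[(G2)] any two flows, at the same basis or not, have a difference that is a vector of $M$;
\item[(G3)] $x(B,0)=0$.
\end{itemize}
A \emph{tension gauge} is a flow gauge of $M^*$. It consists of \emph{tensions} $y(B,\mu)$ \emph{at $B$}, where $\mu\in\{0,\pm2\}^B$. A \emph{gauge} is a flow gauge together with a tension gauge.
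\end{definition}

Every oriented matroid has a gauge, by Theorem~\ref{gauges} below.

\begin{definition}\label{splitting}
Fix $\beta$ and a gauge. A \emph{splitting} is a triple $(B,x,y)$, where $x$ is a flow at $B$, $y$ is a tension at $B$, their supports are disjoint, and
\[x_e+y_e\in\{0,\,1,\,-1,\,-2\beta_B(e)\}\quad\text{for all }e\in E.\]
The \emph{orientation} and the \emph{subset} of the splitting are
\[O=\sgn(x+y)\circ\beta_B,\qquad S=(B\cup\supp x)\setminus\supp y.\]
\end{definition}

We can now state our results.

\begin{theorem}\label{main}
Let $M$ be any oriented matroid. Fix an admissible map $\beta$ and a gauge.

(1) Each orientation belongs to exactly one splitting, and so does each subset of $E$. The resulting bijection
\[\varphi:\{\text{orientations of }M\}\longrightarrow\{\text{subsets of }E\}\]
satisfies $\varphi(\beta_B)=B$ for every basis $B$.

(2) For any orientations $O\ne O'$, there is $e\in\varphi(O)\bigtriangleup\varphi(O')$ with $O_e\ne O'_e$.

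(3) Suppose $\beta$ refines a lifting signature $\sigma$. Then $O$ is $\sigma$-compatible if and only if $\sigma$ vanishes on every circuit supported in $\varphi(O)$. For generic $\sigma$, this gives a bijection
\[\varphi:\{\sigma\text{-compatible orientations}\}\longrightarrow\{\text{independent sets}\}.\]

(4) Suppose $\beta$ refines an extension signature $\sigma^*$. Then $O$ is $\sigma^*$-compatible if and only if $\sigma^*$ vanishes on every cocircuit disjoint from $\varphi(O)$. For generic $\sigma^*$, this gives a bijection
\[\varphi:\{\sigma^*\text{-compatible orientations}\}\longrightarrow\{\text{spanning sets}\}.\]
\end{theorem}

Suppose $E$ is totally ordered. An element $a$ is \emph{active} for a basis $B$ if it is the smallest element of its fundamental circuit (when $a\notin B$) or of its fundamental cocircuit (when $a\in B$).

\begin{theorem}\label{gauges}
(1) Every real matrix realizing $M$ determines a gauge. If the matrix is totally unimodular, then $\varphi$ is Ding's map \eqref{ding}.

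(2) For any oriented matroid $M$, every total order on $E$ determines a gauge. For this gauge, $\varphi^{-1}(S)$ is computed as follows. Let $B$ be the unique basis for which all elements of $S\bigtriangleup B=\{a_1<\dots<a_k\}$ are active. Then
\begin{equation}\label{formula}
\varphi^{-1}(S)=W_k\circ\dots\circ W_1\circ\beta_B,\qquad
W_i=\begin{cases}-\beta_B(a_i)\,C(B,a_i),&a_i\notin B,\\ -\beta_B(a_i)\,C^*(B,a_i),&a_i\in B.\end{cases}
\end{equation}
\end{theorem}

These theorems contain Proposition~\ref{bsy} and the bijections of \cite{D1,D2}, and our proofs use none of those bijections. Theorem~\ref{main}(2) is equivalent to a half-open decomposition of the cube. For generic signatures, the assumption that they come from a lifting and an extension cannot be weakened (Proposition~\ref{converse}). The non-generic case of Theorem~\ref{main}(3) and (4) gives a bijective proof, for all oriented matroids, of an equidistribution that Bernardi and Fang \cite{BF} recently proved for graphs (Corollary~\ref{bf}).

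\begin{example}
Let $M=U_{2,4}$ be realized by the vectors $(1,0)$, $(1,1)$, $(0,1)$, $(-1,1)$, labelled $1<2<3<4$. Let $\sigma$ and $\sigma^*$ return the first nonzero entry of a circuit or cocircuit. Table~\ref{table2} lists the values of \eqref{formula}, with one row for each basis.

\begin{table}[h]
\centering
\begin{tabular}{|c|l|}
\hline
$B\mapsto\beta_B$ & the other sets $S\mapsto\varphi^{-1}(S)$ with basis $B$\\
\hline
$12\mapsto{+}{+}{+}{+}$ & $2\mapsto{-}{+}{+}{+}$,\quad $1\mapsto{+}{-}{-}{-}$,\quad $\emptyset\mapsto{-}{-}{-}{-}$\\
$13\mapsto{+}{-}{+}{+}$ & $3\mapsto{-}{-}{+}{+}$\\
$14\mapsto{+}{-}{-}{+}$ & $4\mapsto{-}{-}{-}{+}$\\
$23\mapsto{+}{+}{-}{+}$ & $123\mapsto{-}{+}{-}{+}$\\
$24\mapsto{+}{+}{-}{-}$ & $124\mapsto{-}{+}{-}{-}$\\
$34\mapsto{+}{+}{+}{-}$ & $134\mapsto{-}{+}{+}{-}$,\quad $234\mapsto{+}{-}{+}{-}$,\quad $1234\mapsto{-}{-}{+}{-}$\\
\hline
\end{tabular}
\medskip
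\caption{The bijection for $U_{2,4}$.}
\label{table2}
\end{table}

The five dependent sets go to the five orientations having ${-}{+}{-}$ as a subsequence, and these are the orientations that are not $\sigma$-compatible. Passing from $23$ to $123$ changes only one sign, so this step is not a circuit reversal.
\end{example}

We mention some other related work. The intervals of subsets in Theorem~\ref{gauges}(2) are Crapo's \cite{Cr}. They also underlie Bernardi's bijections for graphs \cite{Be} and the refined active bijection of Gioan and Las Vergnas for ordered oriented matroids \cite{GL}. Those bijections do not start from a prescribed map $\beta$. The property in Theorem~\ref{main}(2) was proved for regular matroids and acyclic signatures in \cite[Proposition 2.14]{D1}. It is also the condition of Szab\'o and Welzl \cite{SW} for the outmap of a unique sink orientation of the cube. G\"artner and Schurr \cite{GS} obtained such orientations from linear programs by a quadratic perturbation. Similar conditions appear in sample compression \cite{CCMW}, where Marc \cite{Ma} has applied oriented matroid programming.

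\subsection{The geometric idea behind the main theorem}
For a graph, reversing disjoint cycles and cocycles in $\beta_B$ amounts to writing
\[O=\beta_B+x+y,\]
where $x$ lies in the cycle space, $y$ lies in the cocycle space, and both have entries in $\{0,\pm2\}$. In a splitting we drop the requirement that $x$ and $y$ be exact, and we only remember where their entries lie relative to the even integers. Exact values survive in the coordinates that determine $x$ and $y$, namely $E\setminus B$ for $x$ and $B$ for $y$.

Perturb $x$ on $B$ and $y$ on $E\setminus B$ in the directions given by $\beta_B$. Each element $e$ then gives a point of the plane, whose coordinates are its flow and its tension. Prescribing $O_e$ confines this point to a decreasing staircase. Prescribing whether $e\in S$ confines it to another decreasing staircase. So finding $\varphi(O)$ and finding $\varphi^{-1}(S)$ are two instances of one problem: find an equilibrium of a monotone network in the sense of Minty \cite{Mi}. As in Minty's theory, uniqueness comes from the orthogonality of flows and tensions, and this argument needs only signs. For existence we use a deletion-contraction argument, in the spirit of the duality theory of oriented matroid programming \cite{Bl}.

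\subsection{Outline}
Section~\ref{proof} proves Theorem~\ref{main}, and Section~\ref{twogauges} proves Theorem~\ref{gauges}. Section~\ref{tiling} gives the decompositions of the cube and the application to fourientations. Section~\ref{limits} discusses the hypotheses.

\section{Combinatorial Proof of the Main Theorem}\label{proof}

We show that a splitting is determined by partial information about its orientation and its subset (Proposition~\ref{unique}), and that every subset occurs (Proposition~\ref{exist}). The specializations are treated last.

\subsection{Preliminaries}
We use the following standard facts and their duals; see \cite[Chapters 3 and 4]{BLSWZ}.
\begin{itemize}
\item[(V1)] The vectors of $M$ are closed under negation and composition. Every vector is a composition of circuits that agree with it on their supports. In particular, a vector supported on a basis is zero. Dually, a covector vanishing on a basis is zero.
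\item[(V2)] (Elimination.) If $X,X'$ are vectors and $X_a=-X'_a\neq0$, then there is a vector $Z$ with $Z_a=0$ such that $Z_e=(X\circ X')_e$ whenever $X_eX'_e\geq0$.
\item[(V3)] (Orthogonality.) Let $X$ be a vector and $Y$ a covector. If the products $X_eY_e$ are all nonnegative, or all nonpositive, then they are all zero.
\end{itemize}
By (G2) and (G3), the sign of a flow is a vector. Dually, the sign of a tension is a covector. We will often use that if a difference of $(u,v)$ vanishes at $e$, then $u_e=v_e$.

Passing to $M^*$ replaces $B$ by $E\setminus B$ and keeps the orientation $\beta_B$. It exchanges flows with tensions, and internal with external. A splitting becomes a splitting with the same orientation and the complementary subset. We refer to this symmetry as \emph{duality}.

For $u\in\Z^E$ and a sign vector $s$, define $u\circ s\in\Z^E$ by
\[(u\circ s)_e=\begin{cases}u_e+s_e,&u_e\text{ even},\\ u_e,&u_e\text{ odd}.\end{cases}\]
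When $u$ is a sign vector, this is the usual composition.

\begin{lemma}\label{perturb}
Let $u,v\in\Z^E$, let $s,t$ be sign vectors, and let $Z$ be a difference of $(u,v)$.

(1) $Z$ is a partial difference of $(u\circ s,v\circ t)$.

(2) If $Z'$ is a difference of $(s,t)$, then $Z\circ Z'$ is a difference of $(u\circ s,v\circ t)$.

(3) Every partial difference of $(s,t)$ is a partial difference of $(u\circ s,u\circ t)$.
\end{lemma}

\begin{proof}
Fix $e$. If $u_e>v_e$, then $Z_e=1$. An odd integer $m$ with $v_e\le m\le u_e$ satisfies $(v\circ t)_e\le m\le(u\circ s)_e$. So either $(u\circ s)_e>(v\circ t)_e$, or these two entries are equal and odd. The case $u_e<v_e$ is symmetric. If $u_e=v_e$ is odd, nothing is required at $e$. If $u_e=v_e$ is even, then $Z_e=0$, and the new entries are $s_e$ and $t_e$ shifted by the same even number. All three statements follow.
\end{proof}

A signature is \emph{lexicographic} if it is obtained from an ordered subset $P\subseteq E$ and signs $(s_q)_{q\in P}$ as follows. A circuit or cocircuit $C$ gets the value $s_qC_q$, where $q$ is the first element of $P\cap\supp C$, and it gets the value $0$ if there is no such $q$. These functions are lifting and extension signatures, respectively \cite[Section 7.2]{BLSWZ}. They are generic when $P=E$.

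\begin{lemma}\label{signatures}
(1) Let $\sigma^*$ be the signature of $M\cup f$. For a basis $B$, let $U_B(e)=\sigma^*(C^*(B,e))$ for $e\in B$, and $U_B(e)=0$ for $e\in E\setminus B$. Then $(U_B,-1)$ is a circuit of $M\cup f$.

(2) For generic $\sigma$ and $\sigma^*$, the map \eqref{beta} is triangulating on both sides.

(3) Any lifting signature $\sigma$ and extension signature $\sigma^*$ are refined by a common map $\beta$ that is triangulating on both sides.
\end{lemma}

\begin{proof}
Take the fundamental circuit of $f$ with respect to $B$, signed negatively at $f$. For $e\in B$, it meets the cocircuit $(C^*(B,e),\sigma^*(C^*(B,e)))$ only within $\{e,f\}$. By (V3), its entry at $e$ is $U_B(e)$. This proves (1).

Eliminating $f$ between $(U_B,-1)$ and $(-U_{B'},1)$ gives a vector of $M$ that is a difference of $(U_B,U_{B'})$. In the generic case $U_B=\bin_B$, so (2) follows by duality.

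For (3), take $\beta'$ from a generic lexicographic pair, and put $\bin_B=U_B\circ(\beta'_B)^{\mathrm{in}}$. Define $\bex_B$ dually, and apply Lemma~\ref{perturb}(2).
\end{proof}

A \emph{fourientation} \cite{BH} is a family $F=(F_e)_{e\in E}$ of subsets of $\{\pm1\}$. An element $e$ is \emph{$0$-way}, \emph{$1$-way}, or \emph{$2$-way} according to $|F_e|$. A circuit $C$ is \emph{potential} for $F$ if $C_e\in F_e$ for all $e\in\supp C$. A cocircuit $D$ is \emph{potential} if $-D_e\notin F_e$ for all $e\in\supp D$. By the \emph{3-painting property} \cite[Section 3.4]{BLSWZ}, each $1$-way element lies in a potential circuit or in a potential cocircuit, but not in both.

\begin{Rem}\label{atlas}
Given bases $B\neq B'$, let $F$ be $2$-way on $B\cap B'$ and $0$-way where $\bex_B$ and $\bex_{B'}$ have the same nonzero entry. Elsewhere, let $F$ be $1$-way with sign $\sgn(\bex_B-\bex_{B'})$. In \cite{D2}, the external atlas is called dissecting if every such $F$ has a potential cocircuit, and triangulating if no such $F$ has a potential circuit.

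The potential cocircuits of $F$ are exactly the cocircuits that are partial differences of $(\bex_B,\bex_{B'})$. So the two notions of dissecting agree, by (V1). Since $B\cap B'$ is independent, $F$ has no potential circuit if and only if each $1$-way element lies in a potential cocircuit. By (V1) again, this happens if and only if some covector is a difference. So the two notions of triangulating agree as well. The internal case is dual.
\end{Rem}

By duality, in the proofs of Propositions~\ref{unique} and~\ref{exist} we may and do assume that
\begin{equation}\label{wlog}
\beta\text{ is internally triangulating and externally dissecting.}
\end{equation}
For a flow $x$ and a tension $y$ at $B$, put
\[\hat x=x\circ\bin_B,\qquad \hat y=y\circ\bex_B.\]
The entries of $\hat x$ are odd on $B$ and even on $E\setminus B$, and the reverse holds for $\hat y$. By \eqref{wlog} and Lemma~\ref{perturb}(2), \emph{the perturbed flows $\hat x$ again satisfy} (G1) \emph{and} (G2).

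\subsection{Uniqueness of splittings}
The next result plays the role of \cite[Propositions 2.12 and 2.14]{D1}.

\begin{proposition}\label{unique}
Let $(B,x,y)$ and $(B',x',y')$ be splittings, with orientations $O,O'$ and subsets $S,S'$. If $O$ and $O'$ agree on $S\bigtriangleup S'$, then the two splittings are equal.
\end{proposition}

\begin{proof}
Write $s=O_e$. By Definition~\ref{splitting}, the point $(\hat x_e,\hat y_e)$ is
\[
\begin{array}{llll}
(s,0)&\text{if }e\in B\cap S,\qquad&(-s,2s)&\text{if }e\in B\setminus S,\\
(2s,-s)&\text{if }e\in S\setminus B,&(0,s)&\text{if }e\notin B\cup S.
\end{array}
\]
So the possible points are as follows.
\[
\begin{array}{l|cccc}
e\in S&(-2,1)&(-1,0)&(1,0)&(2,-1)\\
e\notin S&(-1,2)&(0,1)&(0,-1)&(1,-2)\\
O_e=+1&(-1,2)&(0,1)&(1,0)&(2,-1)\\
O_e=-1&(-2,1)&(-1,0)&(0,-1)&(1,-2)
\end{array}
\]
Along each row, the first coordinate weakly increases, the second weakly decreases, and neither coordinate repeats an odd value. By hypothesis, for every $e$ the points $p_e=(\hat x_e,\hat y_e)$ and $p'_e=(\hat x'_e,\hat y'_e)$ lie in a common row.

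We claim that \emph{any covector $Y$ that is a partial difference of $(\hat y,\hat y')$ is zero}. Choose a vector $X$ that is a difference of $(\hat x,\hat x')$. If $p_e=p'_e$, then one coordinate of this point is even, so $X_eY_e=0$. If $p_e\ne p'_e$, then the two points share no odd coordinate, so $X_eY_e\le0$ by the monotonicity of the row. By (V3), all the products $X_eY_e$ vanish.

Now let $e\in B$, so that $\hat x_e$ is odd and $\hat y_e$ is even. If $p_e=p'_e$, then $Y_e=0$. Otherwise $\hat x_e\neq\hat x'_e$, so $X_e\ne0$ and again $Y_e=0$. Thus $Y$ vanishes on a basis, and the claim follows.

Some covector is a difference of $(y,y')$. By Lemma~\ref{perturb}(1) and the claim, it is zero. Hence $y=y'$.

If $B\ne B'$, then some nonzero covector is a partial difference of $(\bex_B,\bex_{B'})$. By Lemma~\ref{perturb}(3), this contradicts the claim. Hence $B=B'$, and so $\hat y=\hat y'$.

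Finally, for $e\notin B$ the entry $\hat y_e=\hat y'_e$ is odd, which forces $p_e=p'_e$. So $x$ and $x'$ are flows at $B$ that agree on $E\setminus B$, and therefore $x=x'$.
\end{proof}

\subsection{A covering lemma}
For a realized matroid, the following lemma expresses the fact that the tiles of a dissection cover a zonotope. In that setting one can compare volumes. Here we need a proof that uses only signs.

\begin{lemma}\label{cover}
Consider a family of flows $x(B,\lambda)$ satisfying (G1) and (G2). For each basis $B$, let $\gamma_B$ be a sign vector with support $E\setminus B$. Assume one of the following, in the external sense of Definition~\ref{admissible}:
\begin{itemize}
\item[(a)] $\gamma$ is triangulating;
\item[(b)] $\gamma$ is dissecting, and every flow $x(B,\lambda)$ is odd on $B$.
\end{itemize}
Let $l,u\in\{0,\pm2\}^E$, and suppose that some flow lies between $l$ and $u$ coordinatewise. Then there are a basis $B$ and a flow $x$ at $B$ with $l\le x\le u$ and
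\begin{equation}\label{extreme}
x_e=u_e\ \text{ if }\gamma_B(e)=1,\qquad x_e=l_e\ \text{ if }\gamma_B(e)=-1.
\end{equation}
\end{lemma}

\begin{proof}
Consider triples $(K,l,u)$, where $K$ is an independent set and $l\le u$ lie in $\{0,\pm2\}^E$.

A \emph{solution} for $(K,l,u)$ is a basis $B\supseteq K$ together with a flow $x$ at $B$ that satisfies \eqref{extreme} and has $l_e\le x_e\le u_e$ for all $e\notin K$.

An \emph{obstruction} is a cocircuit $D$ disjoint from $K$ together with a flow $z$ such that $z_e\ge u_e$ where $D_e=1$ and $z_e\le l_e$ where $D_e=-1$, with at least one of these inequalities strict.

Given an obstruction $(D,z)$, we observe:
\begin{equation}\label{blocked}
\text{no flow $x$ has $x_e\le u_e$ wherever $D_e=1$ and $x_e\ge l_e$ wherever $D_e=-1$.}
\end{equation}
Indeed, for such an $x$ take a vector $Z$ that is a difference of $(z,x)$. Since $l$ and $u$ are even, we have $Z_eD_e\ge0$ for all $e$, with strict inequality somewhere. This contradicts (V3).

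We show that every triple has a solution or an obstruction. For $K=\emptyset$, this proves the lemma by \eqref{blocked}. We use induction on the number of elements $e\notin K$ with $l_e<u_e$.

Suppose there are no such elements. Choose a basis $B\supseteq K$, and let $x$ be the flow at $B$ that agrees with $l$ on $E\setminus B$. If $x$ also agrees with $l$ on $B\setminus K$, we have a solution. Otherwise $x_a\neq l_a$ for some $a\in B\setminus K$. Then the cocircuit $\sgn(x_a-l_a)\,C^*(B,a)$ and the flow $x$ form an obstruction.

Now choose $e\notin K$ with $l_e<u_e$.

\smallskip
\emph{Case 1: $K\cup e$ is dependent.} Lower $u_e$ to $l_e$ and apply the induction hypothesis. A cocircuit disjoint from $K$ also avoids $e$, so an obstruction for the new triple is one for the old triple.

Suppose instead that $(B,x)$ is a solution for the new triple. Then $e\notin B$. Let $x'$ be the flow at $B$ that satisfies \eqref{extreme} for the original bounds. The flows $x'$ and $x$ agree outside $B\cup e$, where their entries are even. So a vector that is a difference of $(x',x)$ is supported in $B\cup e$, and hence in $\supp C(B,e)\subseteq K\cup e$. Thus $x'=x$ outside $K\cup e$, and $(B,x')$ is a solution for $(K,l,u)$.

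\smallskip
\emph{Case 2: $K\cup e$ is independent.} Apply the induction hypothesis to $(K\cup e,l,u)$. An obstruction for this triple is one for $(K,l,u)$, so suppose that $(B,x)$ is a solution. If $l_e\le x_e\le u_e$, we are done. We treat the case $x_e>u_e$; the case $x_e<l_e$ is symmetric.

Obtain $l'$ from $l$ by raising $l_e$ to $u_e$, and apply the induction hypothesis to $(K,l',u)$. Suppose we get an obstruction $(D,z)$. If $D_e=-1$, then $x$ violates \eqref{blocked} for $(K,l',u)$. So $D_e\geq0$, and $(D,z)$ is an obstruction for $(K,l,u)$.

Suppose we get a solution $(B',x')$, so that $x'_e=u_e$. It is a solution for $(K,l,u)$ unless $\gamma_{B'}(e)=-1$. We assume $\gamma_{B'}(e)=-1$ and derive a contradiction.

Since $e\in B\setminus B'$, the two bases differ. Choose a vector $X$ that is a difference of $(x,x')$. Choose a nonzero covector $Y$ that is a partial difference of $(\gamma_B,\gamma_{B'})$, and in case (a) choose it to be a difference. We check that $X_aY_a\ge0$ for every $a$.
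\begin{itemize}
\item If $a\in B\cap B'$, then $Y_a=0$.
\item If $a=e$, then $X_e=1$ and $Y_e\ge0$.
\item For any other $a$, both $x_a$ and $x'_a$ lie in $[l_a,u_a]$. If $\gamma_B(a)=\gamma_{B'}(a)$, then $x_a=x'_a$ is even and $X_a=0$. If $\gamma_B(a)>\gamma_{B'}(a)$, then $x_a=u_a$ or $x'_a=l_a$, so $X_a\ge0$ and $Y_a\geq0$. If $\gamma_B(a)<\gamma_{B'}(a)$, then in the same way $X_a\le0$ and $Y_a\le0$.
\end{itemize}
By (V3), all the products $X_aY_a$ vanish. In case (a) this is impossible, since $X_eY_e=1$. In case (b), the nonzero covector $Y$ has $Y_a\ne0$ for some $a\in B$, and necessarily $a\notin B'$. Then $x_a$ is odd and $x'_a$ is even, so $X_aY_a\ne0$. This is again a contradiction.
\end{proof}

\subsection{Existence of splittings}
We apply the covering lemma twice, first to find the tension and then to find the basis and the flow.

\begin{proposition}\label{exist}
Every $S\subseteq E$ is the subset of a splitting.
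\end{proposition}

\begin{proof}
Apply Lemma~\ref{cover}(a) to $M^*$, with the tensions as its flows and with $\gamma_{E\setminus B}=-\bin_B$. Take the interval $[l_e,u_e]$ to be $[0,0]$ on $S$ and $[-2,2]$ on $E\setminus S$. The zero tension satisfies these bounds. We obtain a basis $B_0$ of $M$ and a tension $y$ at $B_0$ such that
\[y_e=0\ \ (e\in S),\qquad |y_e|\le2\ \ (e\in E),\qquad y_e=-2\beta_{B_0}(e)\ \ (e\in B_0\setminus S).\]

Next apply Lemma~\ref{cover}(b) to $M$, with the perturbed flows $\hat x$, with $\gamma_B=-\bex_B$, and with
\[[l_e,u_e]=\begin{cases}
[-2,2],&e\in S,\\
[-2,0],&e\notin S\text{ and }y_e=2,\\
[0,2],&e\notin S\text{ and }y_e=-2,\\
[0,0],&e\notin S\text{ and }|y_e|\le1.
\end{cases}\]
The perturbation of the zero flow at $B_0$ is $\bin_{B_0}$, and it satisfies these bounds. We obtain a basis $B$ and a flow $x$ at $B$ with $l\le\hat x\le u$. Moreover, for $e\notin B$,
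\begin{equation}\label{corner}
x_e=l_e\ \text{ if }\beta_B(e)=1,\qquad x_e=u_e\ \text{ if }\beta_B(e)=-1.
\end{equation}
We show that $(B,x,y)$ is the required splitting.

Each $x_e$ is zero or has the sign of $\hat x_e$. So the bounds give $x_ey_e\le0$ for all $e$. By (V3), the supports of $x$ and $y$ are disjoint. If $e\notin S$ and $y_e=0$, then $\hat x_e=0$ and hence $x_e=0$. Therefore $\supp x\subseteq S$ and $\supp y\subseteq E\setminus S$. Now we examine each element.
\begin{itemize}
\item Let $e\in B\cap S$. Then $y_e=0$ and $\hat x_e=\pm1$, so $x_e\in\{0,\pm1,-2\beta_B(e)\}$.
\item Let $e\in S\setminus B$. Then $y_e=0$, and $x_e=-2\beta_B(e)$ by \eqref{corner}.
\item Let $e\in B\setminus S$. Then $x_e=0$ and $\hat x_e=\beta_B(e)$. The bounds force $y_e=-2\beta_B(e)$.
\item Let $e\notin B\cup S$. Then $x_e=0$. If $|y_e|=2$, then \eqref{corner} forces $y_e=-2\beta_B(e)$.
\end{itemize}
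In particular, the restriction $\mu$ of $y$ to $B$ lies in $\{0,\pm2\}^B$. The tensions $y$ and $y(B,\mu)$ have a difference that is a covector vanishing on $B$, so they are equal. Thus $y$ is a tension at $B$, and $(B,x,y)$ is a splitting. Since $S\setminus B\subseteq\supp x\subseteq S$ and $B\setminus S\subseteq\supp y\subseteq E\setminus S$, its subset is $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1) and (2)]
By Propositions~\ref{unique} and~\ref{exist}, each subset belongs to exactly one splitting. So there are $2^{|E|}$ splittings. By Proposition~\ref{unique}, their orientations are distinct, so each orientation occurs exactly once. The splitting $(B,0,0)$ shows that $\varphi(\beta_B)=B$. Part (2) now restates Proposition~\ref{unique}.
\end{proof}

\subsection{The specializations}
We prove a stronger statement, which will be used in Section~\ref{tiling}. Call a fourientation \emph{$\sigma$-compatible} if it has no potential circuit $C$ with $\sigma(C)=-1$, and define \emph{$\sigma^*$-compatible} in the same way with cocircuits. Say that a fourientation $F$ \emph{interpolates} $(O,S)$ if
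\[O_e\in F_e\ \text{ for all }e\in S,\qquad -O_e\notin F_e\ \text{ for all }e\notin S.\]

\begin{proposition}\label{interpolate}
Let $O$ be an orientation. If $\beta$ refines an extension signature $\sigma^*$, then the fourientations interpolating $(O,\varphi(O))$ are either all $\sigma^*$-compatible or all not $\sigma^*$-compatible. The same holds for a lifting signature $\sigma$ refined by $\beta$.
\end{proposition}

\begin{proof}
By duality it is enough to treat $\sigma^*$. Let $(B,x,y)$ be the splitting of $O$, and put $S=\varphi(O)$. Let $(U,-1)$ be the circuit of $M\cup f$ from Lemma~\ref{signatures}(1). Then $U$ is supported in $B$, and $U_e\in\{0,\beta_B(e)\}$ for all $e$. Let $F$ interpolate $(O,S)$.

Suppose first that $U$ vanishes on $B\setminus S$. Put $X=\sgn(x)\circ U$. Then $X$ is supported in $S$ and contained in $O$, and $(X,-1)$ is a vector of $M\cup f$. A potential cocircuit $D$ of $F$ has $D_e\in\{0,O_e\}$ for $e\in S$. So $X_eD_e\ge0$ for all $e\in E$. Applying (V3) to $(X,-1)$ and $(D,\sigma^*(D))$ gives $\sigma^*(D)\neq-1$. Hence $F$ is $\sigma^*$-compatible.

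Suppose now that $U_b\ne0$ for some $b\in B\setminus S$. Then $y_b\neq0$. By (V1), there is a cocircuit $D$ with $D_b\neq0$ that agrees with $\sgn y$ on $\supp D$. It is contained in $O$ and disjoint from $S$, so it is potential for $F$. On $B$ we have $D_e\in\{0,-\beta_B(e)\}$. So $U_eD_e\le0$ for all $e\in E$, and $U_bD_b<0$. Applying (V3) to $(U,-1)$ and $(D,\sigma^*(D))$ gives $\sigma^*(D)=-1$. Hence $F$ is not $\sigma^*$-compatible.

Which of the two cases occurs does not depend on $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3) and (4)]
The orientation $O$, viewed as a fourientation, interpolates $(O,\varphi(O))$. So does the fourientation that is $2$-way on $\varphi(O)$ and $0$-way elsewhere. The potential circuits of the latter are all the circuits supported in $\varphi(O)$, and its potential cocircuits are all the cocircuits disjoint from $\varphi(O)$. Both families are closed under negation, and signatures are odd functions. Now apply Proposition~\ref{interpolate}.
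\end{proof}

\section{The Gauges of a Matrix and of a Total Order}\label{twogauges}

This section proves Theorem~\ref{gauges}.

\subsection{Matrices and regular matroids}
Let $A$ be a real matrix realizing $M$. Let $\rho:\mathbb R\to\Z$ fix the even integers and send the interval $(m-1,m+1)$ to $m$ for each odd $m$. There is a unique $\xi(B,\lambda)\in\ker A$ that agrees with $\lambda$ on $E\setminus B$. Put $x(B,\lambda)=\rho(\xi(B,\lambda))$, rounding each coordinate.

Conditions (G1) and (G3) are clear. The map $\rho$ is weakly increasing, and each even integer has only one preimage. So for $\xi,\xi'\in\ker A$, the vector $\sgn(\xi-\xi')$ of $M$ is a difference of $(\rho(\xi),\rho(\xi'))$. This gives (G2). Tensions are defined in the same way from the row space of $A$.

Suppose $A$ is totally unimodular. Then the entries of $\xi(B,\lambda)$ are even integers and no rounding occurs. The same holds for tensions. So in a splitting $(B,x,y)$, the vectors $-x/2$ and $-y/2$ are sign vectors contained in $\beta_B$, and they lie in the kernel and in the row space of $A$, respectively. By \cite[Lemma 2.5]{D1}, whose proof applies to regular matroids, such sign vectors are sums of disjoint circuits and of disjoint cocircuits.

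Conversely, take disjoint circuits $C_i$ and cocircuits $C_j^*$ contained in $\beta_B$. Then
\[\Big(B,\ -2\sum_iC_i,\ -2\sum_jC^*_j\Big)\]
is a splitting. Its orientation is obtained from $\beta_B$ by reversing the $C_i$ and the $C^*_j$, and its subset is \eqref{ding}. This proves Theorem~\ref{gauges}(1).

\subsection{Total orders and arbitrary oriented matroids}
Fix a total order on $E$. Informally, we give each element a capacity that is much larger than the capacities of all smaller elements. Given $B$ and $\lambda$, put $U^a=\sgn(\lambda_a)\,C(B,a)$ for $a\notin B$, and $U^a=0$ for $a\in B$. Define $x=x(B,\lambda)$ as follows. If $U^a_e=0$ for all $a$, set $x_e=0$. Otherwise let $a$ be the largest element with $U^a_e\ne0$, and set
\[x_e=\begin{cases}U^a_e,&a<e,\\ 2U^a_e,&a=e,\\ 3U^a_e,&a>e.\end{cases}\]

\begin{lemma}
This is a flow gauge.
\end{lemma}

\begin{proof}
If $e\notin B$, then $U^a_e$ can be nonzero only for $a=e$. This gives (G1), and (G3) is clear.

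For (G2), let $x'=x(B',\lambda')$ be a second flow, built from vectors $V^a$. For each $a$ we choose a vector $Z^a$ that is a difference of $(U^a,V^a)$. If $U^a_a=V^a_a\neq0$, we eliminate $a$ between $U^a$ and $-V^a$, so that $Z^a_a=0$. Otherwise we take $Z^a=U^a\circ(-V^a)$. Let $X$ be the composition of all the $Z^a$, starting with the largest $a$ and going down. We check that $X$ is a difference of $(x,x')$.

Fix $e$. If $U^a_e=V^a_e=0$ for all $a$, then $x_e=x'_e=X_e=0$. Otherwise let $a$ be the largest element with $(U^a_e,V^a_e)\ne(0,0)$. Then $Z^c_e=0$ for all $c>a$.

Suppose $U^a_e=V^a_e$. Then $x_e=x'_e$, and this value is odd unless $a=e$. If $a=e$, then $e\notin B\cup B'$. So $Z^c_e=0$ for $c\neq e$, while $Z^e_e=0$ by construction. Hence $X_e=0$, as required.

Suppose $U^a_e\neq V^a_e$. By symmetry we may assume $U^a_e=1$. Then $X_e=1$ and $x_e>0$. If $x'_e>0$, then $x'_e$ is determined by an element smaller than $a$. So $x'_e\le x_e$, with equality only at the odd values $1$ and $3$. In all cases the condition of Definition~\ref{diff} holds at $e$.
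\end{proof}

The same construction in $M^*$ gives a tension gauge.

\begin{proof}[Proof of Theorem~\ref{gauges}(2)]
We list the splittings $(B,x,y)$, where $x=x(B,\lambda)$ and $y=y(B,\mu)$. Suppose some $a\in\supp\lambda$ is not active. Then its fundamental circuit contains an element $b<a$. This gives $|x_b|=3$, which cannot happen in a splitting. If instead all elements of $\supp\lambda$ are active, then $|x_b|\le1$ for all $b\in B$. The dual statements hold for $\mu$.

Let $a\notin B$ and $b\in B$ be active. If $C(B,a)$ and $C^*(B,b)$ met, then both would contain $a$ and $b$, and we would have $a<b<a$. So they are disjoint.

It follows that the splittings at $B$ correspond to the sets $I$ of active elements. The entries of $\lambda$ and $\mu$ are $-2\beta_B(a)$ for $a\in I$ and zero elsewhere. The subset of this splitting is $B\bigtriangleup I$, and its orientation is the right-hand side of \eqref{formula}. Theorem~\ref{main}(1) completes the proof. It also recovers Crapo's result that $B$ exists and is unique.
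\end{proof}

\section{A Geometric Interpretation and an Application}\label{tiling}

\subsection{Half-open decompositions of the cube}
For an orientation $O$ and a subset $S$, consider the half-open cell
\[\hoc(O,S)=\{p\in[-1,1]^E:\ p_e=O_e\text{ for }e\notin S,\ \ p_e\ne-O_e\text{ for }e\in S\}.\]
Ding proved the following for any finite set $E$ and any map $\varphi$ from $\{\pm1\}^E$ to the subsets of $E$ \cite[Proposition 4.2 and Remark 4.7]{D1}. The cells $\hoc(O,\varphi(O))$ partition the cube if and only if $\varphi$ has the property in Theorem~\ref{main}(2).

Following \cite{BBY}, call a point $p$ of the cube \emph{$\sigma$-compatible} if $p+\epsilon C$ lies outside the cube for every $\epsilon>0$ and every circuit $C$ with $\sigma(C)=1$. Let $S_\sigma$ be the set of these points, and define $S_{\sigma^*}$ dually. The next result extends the decompositions of \cite[Section 4.2]{D1} to all oriented matroids.

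\begin{corollary}
In the setting of Theorem~\ref{main},
\[[-1,1]^E=\biguplus_O\hoc(O,\varphi(O))=\biguplus_O\hoc(O,E\setminus\varphi(O)).\]
If $\beta$ refines $\sigma$, then $S_\sigma$ is the union of the cells $\hoc(O,\varphi(O))$ with $O$ $\sigma$-compatible. If $\beta$ refines $\sigma^*$, then $S_{\sigma^*}$ is the union of the cells $\hoc(O,E\setminus\varphi(O))$ with $O$ $\sigma^*$-compatible.
\end{corollary}

\begin{proof}
The property in Theorem~\ref{main}(2) is unchanged when each $\varphi(O)$ is replaced by its complement. This gives the two partitions.

For $p\in\hoc(O,\varphi(O))$, put $F_e=\{s\in\{\pm1\}:p_e\ne-s\}$. This fourientation interpolates $(O,\varphi(O))$. The point $p+\epsilon C$ lies in the cube for some $\epsilon>0$ if and only if $-C$ is potential for $F$. So $p$ is $\sigma$-compatible if and only if $F$ is. By Proposition~\ref{interpolate}, this holds if and only if $O$ is $\sigma$-compatible. The last statement is dual.
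\end{proof}

\subsection{Fourientations with prescribed cyclic elements}
Let $N$ be an oriented matroid on $E\sqcup Q$. We regard a fourientation $F$ of $E$ as a fourientation of $N$ by putting $F_q=\{1\}$ for $q\in Q$. Let $\cyc(F)$ be the set of elements of $Q$ that lie in a potential circuit. The \emph{solid set} of $F$ consists of its $0$-way and $2$-way elements. Fourientations with solid set $\emptyset$ are orientations of $E$, and those with solid set $E$ are subsets of $E$.

\begin{corollary}\label{bf}
For any $R,R'\subseteq E$, there is a bijection from the fourientations with solid set $R$ to those with solid set $R'$ that preserves $\cyc$.
\end{corollary}

For a graph with a set $Q$ of additional arcs, the corresponding equality of cardinalities is the main theorem of Bernardi and Fang \cite[Theorem 3.1]{BF}. They prove it by changing the solid set one edge at a time.

\begin{proof}
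Fix $P\subseteq Q$. It suffices to match the fourientations with $\cyc(F)=P$. Order $E\sqcup Q$. Let $\sigma^*$ be the lexicographic extension signature of $N$ given by $P$, and let $\sigma$ be the lexicographic lifting signature given by $Q\setminus P$, with all signs equal to $-1$.

Potential circuits and cocircuits are nonnegative on $Q$. So $F$ is $\sigma$-compatible if and only if $\cyc(F)\subseteq P$. By the 3-painting property, $F$ is $\sigma^*$-compatible if and only if $\cyc(F)\supseteq P$.

Choose $\beta$ by Lemma~\ref{signatures}(3), and let $\varphi$ be the bijection of $N$ for the gauge of the order. For an orientation $O$ of $N$ that is positive on $Q$, define a fourientation $F^R(O)$. It is $2$-way on $R\cap\varphi(O)$, $0$-way on $R\setminus\varphi(O)$, and equal to $O$ elsewhere.

By Theorem~\ref{main}(2), the map $F^R$ is injective. Since there are $2^{|E|}$ fourientations with solid set $R$, it is a bijection onto them. Each $F^R(O)$ interpolates $(O,\varphi(O))$. So by Proposition~\ref{interpolate}, whether $\cyc(F^R(O))=P$ does not depend on $R$. The required bijection is $F^R(O)\mapsto F^{R'}(O)$.
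\end{proof}

\section{The Hypotheses of the Main Theorem}\label{limits}

We finish by showing that the second row of Table~\ref{table1} forces $\sigma$ to come from a lifting. By duality, the third row forces $\sigma^*$ to come from an extension. A related characterization, in terms of bases, is given in \cite{BSY}.

A \emph{circuit signature} is any function $\sigma$ from circuits to $\{\pm1\}$ with $\sigma(-C)=-\sigma(C)$. It restricts to $M\setminus e$. If $e$ is not a loop, it also restricts to $M/e$, because each circuit of $M/e$ comes from a unique circuit of $M$. We use the following criterion of Las Vergnas \cite[Theorem 7.1.8]{BLSWZ}, in the form given in \cite[Section 2]{BSY}: $\sigma$ is a lifting signature if and only if its restriction to every minor $U_{1,3}$ is one.

\begin{proposition}\label{converse}
For any circuit signature $\sigma$, the number of $\sigma$-compatible orientations is at most the number of independent sets. Equality holds if and only if $\sigma$ is a lifting signature.
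\end{proposition}

\begin{proof}
The inequality follows from the usual Sauer--Shelah induction. Call the two numbers $k(M)$ and $i(M)$. Deleting a loop changes neither of them. Suppose $e$ is not a loop. An orientation of $E\setminus e$ with at least one compatible extension to $E$ is compatible for $M\setminus e$. If it has two, it is also compatible for $M/e$. Hence
\[k(M)\le k(M\setminus e)+k(M/e),\qquad\text{whereas}\qquad i(M)=i(M\setminus e)+i(M/e).\]
By induction $k(M)\le i(M)$, and equality for $M$ implies equality for all its minors.

Consider a minor $U_{1,3}$, reoriented so that its elements are positively parallel. On it, $\sigma$ is a tournament with three vertices. If the tournament is cyclic, then only the two constant orientations are compatible, while there are four independent sets. So in the case of equality the tournament is transitive, and the restriction of $\sigma$ is lexicographic. By the criterion above, $\sigma$ is a lifting signature.

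Conversely, if $\sigma$ is a lifting signature, then equality follows from Lemma~\ref{signatures}(3) and Theorems~\ref{main}(3) and~\ref{gauges}(2).
\end{proof}

\begin{Rem}
It is not enough to assume that $\beta$ is dissecting on both sides. Ding \cite[Section 1.5]{D2} gives such a map on a graph for which two orientations $\beta_B$ and $\beta_{B'}$, with $B\neq B'$, lie in one reversal class. For the gauge of the incidence matrix, $\beta_{B'}$ then belongs to two splittings.
\end{Rem}

\begin{Rem}
The map $\varphi$ uses a gauge in addition to $\beta$. A regular matroid has a preferred gauge, and a realization supplies one in the realizable case. For a general oriented matroid we use a total order. We do not know whether this choice can be avoided, that is, whether there is always a bijection with the properties in Theorem~\ref{main} that commutes with all automorphisms of $(M,\beta)$.
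\end{Rem}

\end{document}
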